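# Recovery of the Time-Evolution Equation of Nonscalar Time-Delay Systems from a Single Time Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a nonscalar time-delay system can be identified from one scalar time series, even if all of its $N$ variables are fed back. Neither $N$, nor the delay time $\tau_0$, nor the form of the equation has to be known. The result holds for generic analytic systems, generic continuous initial functions, and noise-free records of finite length. From the record we form $N(2N+1)$ coordinates depending on a trial delay $\tau$. They satisfy an analytic relation if and only if $\tau=\tau_0$. Every analytic model with at most $N$ variables that reproduces the record is then shown to be the original system written in other coordinates. For infinite records we also determine all delay times that larger models can have. A model exists exactly if $\tau/\tau_0$ is a rational number $p/q\ge1$, and with $p/q$ in lowest terms it needs $pN$ variables. No assumption is made on the attractor which the motion approaches. A two-dimensional system serves as an explicit example.

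P.A.C.S.: 05.45.Tp

## 1. Introduction

Delayed feedback allows an equation with few variables to generate very complex motion. The Mackey-Glass equation [1] is the standard example, and Farmer [2] found that the dimension of its attractor grows with the delay time. Embedding methods [3, 4] need a number of coordinates that grows with this dimension. For time-delay systems it is therefore more economical to reconstruct the equation than the attractor.

Fowler and Kember [5] observed that suitably chosen coordinates reveal the delay time of a scalar system. Bünner, Meyer, Kittel, and Parisi [6] treated systems with $N$ variables. If all $N$ variables are measured, the data are confined to a $2N$-dimensional surface in a $3N$-dimensional space, and this surface yields the equation. That the surface singles out the delay time was supported by a numerical example. Other estimators followed [7, 8]. Hegger et al. [9] and Bünner et al. [10] passed to scalar measurements for systems in which only one variable is fed back. They obtain a scalar equation of higher order in place of the original one, and Ref. [10] notes that multivariate feedback still required a multivariate measurement.

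In control theory, Anguelova and Wennberg [11] proved that the hidden variables can be eliminated, and gave criteria for the identifiability of the delay within a given model. The relation between observability and state-space realizations is studied in [12]. The identification of analytic equations from a single solution is treated in [13, 14]. Recently, Boussard et al. [15] proved that the drift of a stochastic delay equation is identifiable if all variables are measured and the lags are known. To our knowledge, it has remained open whether one time series determines the number of variables, the delay time, and the nonscalar equation itself.

In this paper, we show that generically it determines all three. Section 2 contains the statements and their derivation. In Section 3 we check the hypotheses for a two-dimensional system and return to the example of [6]. Consequences for time series analysis are discussed in Section 4. The auxiliary lemmas and the genericity of the hypotheses are proved in the Appendix.

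## 2. The Basic Idea of the Identification

Let the system and the measured signal be

$$\dot x(t)=h\big(x(t),x(t-\tau_0)\big),\qquad y(t)=\varphi(x(t)),\tag{1}$$

where $\tau_0>0$, and $h:\mathbb R^{2N}\to\mathbb R^N$ and $\varphi:\mathbb R^N\to\mathbb R$ are real analytic. We write $\bar x$ for the delayed argument of $h$, and superscripts for components. The initial function $\xi$ belongs to the phase space $\mathcal C=C([-\tau_0,0],\mathbb R^N)$. A *record* is the restriction of $y$ to an open interval $I\subset(0,\infty)$ on which the solution exists. It may begin arbitrarily late.

A *model* of the record, with $M$ variables and delay time $\tau>0$, consists of analytic maps $h_r:\mathbb R^{2M}\to\mathbb R^M$ and $\varphi_r:\mathbb R^M\to\mathbb R$ and a continuous function $z$ such that

$$\dot z(t)=h_r\big(z(t),z(t-\tau)\big),\qquad y(t)=\varphi_r(z(t))\qquad(t\in I).\tag{2}$$

Nothing else is required of a model. In particular, it need not be generic and it may be tailored to the record.

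### Coordinates

Define

$$Y_0=\varphi(x_0),\qquad Y_{i+1}=\sum_{j=0}^{i}\frac{\partial Y_i}{\partial x_j}\,h(x_j,x_{j+1}).\tag{3}$$

Then $y^{(i)}(t)=Y_i(x(t),\dots,x(t-i\tau_0))$ for $t>(i-1)\tau_0$. For a trial delay $\tau$ we form the *triangle*

$$\Delta_m(t;\tau)=\big(y^{(i)}(t-k\tau)\big)_{i,k\ge0,\ i+k\le m},$$

for those $t\in I$ with $t-m\max(\tau,\tau_0)\in I$. At the true delay time,

$$\Delta_m(t;\tau_0)=T_m\big(x(t),\dots,x(t-m\tau_0)\big),\qquad T_m=\big(Y_i(x_k,\dots,x_{k+i})\big)_{i+k\le m}.\tag{4}$$

A model obeys the same formulas with its own delay time and its own maps $Y_i^r$, $T_m^r$. Related space-time embeddings have been used for coupled map lattices [16].

The map $T_m$ has $N(m+1)$ arguments and $(m+1)(m+2)/2$ entries. The two numbers agree for $m=2N-2$. For $m=2N-1$ there are $N$ more entries than arguments, so relations must appear. This is elimination in the spirit of [11]. The work lies in showing that no relation appears at any other $\tau$, and that the hidden variables are unique.

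### Hypotheses

We use the following conditions on the system.

- **(A)** For every $x$ there is an $\bar x$ with $\det\partial_{\bar x}h(x,\bar x)\ne0$.
- **(B)** There is a point $x_*$ such that, with $c=d\varphi(x_*)$ and $B=\partial_{\bar x}h(x_*,x_*)$, the rows $cB^i,cB^{i+p},\dots,cB^{i+(N-1)p}$ are linearly independent for all integers $i\ge0$, $p\ge1$.
- **(C)** The Jacobian determinant of $T_{2N-2}$ does not vanish identically.

Two more conditions are needed only to join local changes of coordinates into a global one.

- **(D)** The functions $Y_1(\cdot,\bar x)$, $\bar x\in\mathbb R^N$, separate the points of $\mathbb R^N$, and their gradients span $\mathbb R^N$ at every point. A sequence $x_n$ is bounded whenever $Y_1(x_n,\bar x)$ is bounded for each $\bar x$ in some nonempty open set.
- **(E)** If analytic maps $\alpha,\beta$ from open balls into $\mathbb R^N$ satisfy $Y_1(\alpha(x),\beta(\bar x))\equiv Y_1(x,\bar x)$, then both are the identity.

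All five conditions are generic (Theorem 4). Some condition on the motion is also unavoidable, since a solution of period $\Pi$ fits the delay time $\tau_0+\Pi$ as well.

Take an interval $J$ of positive length and distinct shifts $s_1,\dots,s_n$ with $J+s_j\subset[-\tau_0,0]$. List the functions $\xi^a(t+s_j)$ in any order as $f_1,\dots,f_{nN}$. We call $\xi$ *rough* if for no such choice there is a constant $C$ with

$$|f_1(t)-f_1(t')|\le C\Big(|t-t'|+\sum_{l\ge2}|f_l(t)-f_l(t')|\Big)\qquad(t,t'\in J).\tag{5}$$

**Lemma 1.** *The rough functions form a dense $G_\delta$ subset of $\mathcal C$. If $\xi_0$ is Lipschitz continuous, $W$ is an $N$-dimensional Brownian motion, and $\sigma>0$, then $\xi_0+\sigma W$ is almost surely rough.*

Arbitrarily weak noise in the preparation of the system is thus enough. **From now on, $\xi$ is assumed to be rough.** Nonsmooth inputs play a similar role in the identification of linear delay systems [17].

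We call a continuous curve in $\mathbb R^n$ *free* if it satisfies no analytic relation on any time interval. That is, an analytic function on a connected open set that vanishes along a piece of the curve vanishes identically.

**Lemma 2.** *Under (A), the curve $(x(t-s_1),\dots,x(t-s_n))$ is free for all distinct $s_1,\dots,s_n$.*

**Lemma 3.** *Let $G:\mathbb R^l\to\mathbb R^n$ be analytic and let $w$ be a continuous curve in $\mathbb R^l$.*

*(i) If $w$ is free and $DG$ has rank $n$ somewhere, then $G\circ w$ is free.*

*(ii) If $G\circ w$ is free, then $DG(w(t))$ has rank $n$ on an open dense set of times. In particular, $l\ge n$.*

### The delay time

Call $i\tau_0+k\tau$ the *age* of the entry $y^{(i)}(t-k\tau)$.

**Lemma 4.** *Assume (A) and (B). A finite collection of entries is a free curve if, for each age, the orders $i$ of the entries of that age form an arithmetic progression with at most $N$ terms.*

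*Proof.* The entries are analytic functions of the states at finitely many distinct lags, which we treat as independent variables. By (3), an entry involves no lag larger than its age. If all states equal $x_*$, its derivative with respect to the state at that lag is $cB^i$.

Suppose that the differentials of the entries at this point satisfy a nontrivial linear relation. The terms of greatest age then give a relation among the corresponding rows $cB^i$, contrary to (B). Hence the differentials are independent, and Lemmas 2 and 3(i) apply. ∎

**Theorem 1.** *Under (A) and (B), the curve $\Delta_{2N-1}(\cdot\,;\tau)$ in $\mathbb R^{N(2N+1)}$ is free for every $\tau\neq\tau_0$. For $\tau=\tau_0$ it lies in an analytic image of $\mathbb R^{2N^2}$ and is not free. If (C) also holds, then $\Delta_{2N-2}(\cdot\,;\tau)$ is free for every $\tau$.*

*Proof.* If $\tau/\tau_0$ is irrational, all ages are distinct. Let $\tau/\tau_0=p/q\neq1$ in lowest terms. The pairs $(i,k)$ of a given age are then consecutive lattice points on a line, with step $(p,-q)$. Both $i$ and $k$ lie between $0$ and $2N-1$, and $\max(p,q)\ge2$, so there are at most $N$ such pairs. In both cases Lemma 4 shows that $\Delta_{2N-1}$ is free, and hence so is its part $\Delta_{2N-2}$. The statements for $\tau=\tau_0$ follow from (4) and Lemmas 2 and 3. ∎

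The first triangle in which a relation appears therefore gives $N$, and the only trial delay at which it appears is $\tau_0$. For $N=1$ this triangle consists of $y(t)$, $y(t-\tau)$, and $\dot y(t)$, which are the coordinates of the scalar method described in [6].

### The time-evolution equation

Let $I'$ be the interval $I$ shortened by $(2N-2)\tau_0$ at each finite end.

**Theorem 2.** *Assume (A)–(C). Consider a model with $M\le N$ variables of a record longer than $4N\max(\tau,\tau_0)$.*

*(a) Then $M=N$ and $\tau=\tau_0$. For every $t$ in an open dense set $\Gamma\subset I'$ there is an analytic diffeomorphism $\psi_t$, defined near $x(t)$, with $z(t')=\psi_t(x(t'))$ for $t'$ near $t$. If $t$ and $t-\tau_0$ lie in $\Gamma$, then*

$$\varphi_r\circ\psi_t=\varphi,\qquad h_r\big(\psi_t(x),\psi_{t-\tau_0}(\bar x)\big)=D\psi_t(x)\,h(x,\bar x)\tag{6}$$

*on a full neighborhood of $(x(t),x(t-\tau_0))$.*

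*(b) If (D) and (E) also hold, there is a single analytic map $\chi:\mathbb R^N\to\mathbb R^N$, with everywhere invertible Jacobian, such that $x(t)=\chi(z(t))$ on $I'$ and*

$$\varphi_r=\varphi\circ\chi,\qquad D\chi(z)\,h_r(z,\bar z)=h\big(\chi(z),\chi(\bar z)\big)\qquad\text{for all }z,\bar z.\tag{7}$$

*If the model satisfies (D) as well, $\chi$ is a diffeomorphism of $\mathbb R^N$.*

The remaining freedom cannot be removed. Any analytic $\chi$ with invertible Jacobian through which the trajectory lifts defines a model by (7).

The proof exhibits the state as the part common to an earlier and a later triangle. This follows Akaike's view of the state of a linear stochastic process [18]. Part (b) is an analogue of Sussmann's uniqueness theorem for minimal realizations of ordinary control systems [19], with one record in place of the entire input-output map.

*Proof of (a).* The model represents $\Delta_{2N-1}(\cdot\,;\tau)$ as an analytic function of $2NM<N(2N+1)$ variables. By Lemma 3(ii) this curve is not free, so $\tau=\tau_0$.

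Put $m=2N-2$. The free curve $\Delta_m$ has $N(m+1)$ entries and is a function of $M(m+1)$ model variables. Hence $M=N$. Moreover, by Lemma 3(ii), both $T_m$ and $T^r_m$ are locally invertible along their trajectories on an open dense set of times. Let $\Gamma$ consist of those $t\in I'$ for which $t$ and $t+m\tau_0$ belong to this set.

Fix $t\in\Gamma$. Apply the local diffeomorphism $(T^r_m)^{-1}\circ T_m$ once to the triangle at $t+m\tau_0$ and once to the triangle at $t$. For $t'$ near $t$ this gives

$$z(t')=F_+\big(x(t'+m\tau_0),\dots,x(t')\big)=F_-\big(x(t'),\dots,x(t'-m\tau_0)\big)\tag{8}$$

with analytic $F_\pm$. By Lemma 2, the equality of $F_+$ and $F_-$ is an identity in $2m+1$ independent states. The two functions share only the argument $x(t')$, so both equal a function $\psi_t$ of this argument alone. Since $F_-$ consists of $N$ components of a local diffeomorphism, it has rank $N$. Thus $\psi_t$ is locally invertible.

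Equations (1) and (2) show that (6) holds along the trajectory. By Lemma 2 it holds identically.

*Proof of (b).* Let $\Gamma_1$ be the set of $t\in\Gamma$ with $t-\tau_0\in\Gamma$. For $t\in\Gamma_1$, Eq. (6) implies

$$Y_1(x,\bar x)=Y_1^r\big(\psi_t(x),\psi_{t-\tau_0}(\bar x)\big).\tag{9}$$

We first extend $\psi_t^{-1}$ to all of $\mathbb R^N$. For $\bar x$ in a small ball $V$ around $x(t-\tau_0)$, put

$$E_{\bar x}=Y_1(\cdot,\bar x),\qquad E^r_{\bar x}=Y^r_1(\cdot,\psi_{t-\tau_0}(\bar x)).$$

These functions are analytic on $\mathbb R^N$. Since $Y_1$ is analytic in $\bar x$, the separation and spanning properties in (D) persist when $\bar x$ is restricted to $V$.

Let $S$ be the set of points near which there is an analytic map $\chi_t$ with $E_{\bar x}\circ\chi_t=E^r_{\bar x}$ for all $\bar x\in V$. Such a map is unique by the separation property. The set $S$ is open, and it contains $z(t)$ by (9).

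Suppose that $z_n\in S$ converges to $z_\infty$. By (D), a subsequence of $\chi_t(z_n)$ converges to some $x_\infty$. Choose $N$ of the functions $E_{\bar x}$ that form a chart $E$ at $x_\infty$, and let $E^r$ consist of the corresponding model functions. Then $E^{-1}\circ E^r$ is analytic on a ball around $z_\infty$, and it agrees with $\chi_t$ near a late member of the subsequence. By analyticity it satisfies all the required equations on this ball. Hence $S$ is also closed, and $S=\mathbb R^N$.

Next we compare different times. Since $I'$ is longer than $4\tau_0$, there is an $s$ with $s,\,s-\tau_0\in\Gamma_1$. By (9) and analyticity,

$$Y_1\big(\chi_s(z),\chi_{s-\tau_0}(\bar z)\big)=Y^r_1(z,\bar z)\qquad\text{for all }z,\bar z.$$

Insert this into (9) for an arbitrary $t\in\Gamma_1$. Condition (E) gives

$$\chi_s\circ\psi_t=\mathrm{id},\qquad\chi_{s-\tau_0}\circ\psi_{t-\tau_0}=\mathrm{id}.$$

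The choice $t=s-\tau_0$ shows that $\chi_s=\chi_{s-\tau_0}=:\chi$. Thus $x(t)=\chi(z(t))$ on the dense set $\Gamma_1\cup(\Gamma_1-\tau_0)$, and by continuity on $I'$. Equation (7) follows from (6) by analytic continuation.

Differentiating (7) with respect to $\bar z$ gives

$$D\chi(z)\,\partial_{\bar z}h_r(z,\bar z)=\partial_{\bar x}h\big(\chi(z),\chi(\bar z)\big)\,D\chi(\bar z).$$

For any given $z$, condition (A) makes the right-hand side invertible for some $\bar z$ near $z(s)$. Hence $D\chi(z)$ is invertible.

Finally, if the model satisfies (D), the same continuation argument extends $\psi_s$ to $\mathbb R^N$. By analyticity this extension is a two-sided inverse of $\chi$. ∎

### Models with more variables

**Theorem 3.** *Assume (A) and (B), and let the solution exist for all $t>0$. A model with delay time $\tau$ of the record on some half-line exists if and only if $\tau/\tau_0$ is rational and at least $1$. If $\tau/\tau_0=p/q$ in lowest terms, the least possible number of its variables is*

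$$M(\tau)=pN.\tag{10}$$

*Proof.* Let $\tau/\tau_0=p/q$ in lowest terms. Take the entries $y^{(i)}(t-k\tau)$ with $0\le i<pN$ and $0\le k<n$. They satisfy the hypothesis of Lemma 4, and a model expresses them through $n+pN-1$ of its states. By Lemma 3(ii),

$$npN\le M(n+pN-1).$$

Letting $n\to\infty$ gives $M\ge pN$. If $\tau/\tau_0$ is irrational, the same argument works for every $p$, so no model exists.

Now let $\tau<\tau_0$, and suppose that there is a model on $(t_0,\infty)$. By induction from (2), $y$ is of class $C^{i+1}$ for $t>t_0+i\tau$. For large $i$ this includes the interval $((i-1)\tau_0,i\tau_0)$. There,

$$y^{(i)}(t)=Y_i\big(x(t),\dots,x(t-(i-1)\tau_0),\xi(t-i\tau_0)\big),$$

where the left-hand side and all arguments but the last are $C^1$. By (B) and Lemma 2, the derivative of $Y_i$ with respect to its last argument is nonzero at some time. Solving for one component of $\xi$ gives an estimate (5), a contradiction.

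It remains to construct a model for $p\ge q$. Put $z_j(t)=x(t-j\tau_0/q)$ for $0\le j<p$. For $t>2\tau$,

$$\dot z_j(t)=\begin{cases}h\big(z_j(t),z_{j+q}(t)\big),&j+q<p,\\ h\big(z_j(t),z_{j+q-p}(t-\tau)\big),&j+q\ge p,\end{cases}\qquad y=\varphi(z_0).\tag{11}$$

This model has $pN$ variables. ∎

The hypotheses hold for almost every system, in the sense of prevalence used in [4].

**Theorem 4.** *Let the first variable be measured, $\varphi(x)=x^1$, and let $d\ge12N+1$. Let $h_0:\mathbb R^{2N}\to\mathbb R^N$ be any analytic map. For Lebesgue almost every polynomial map $P$ of degree at most $d$, the system $h=h_0+P$ satisfies (A), (B), (C), and (E). If $|h_0^1(x,\bar x)|\le C(\bar x)(1+|x|)^{d-2}$, then (D) holds for almost every $P$ as well.*

In particular, all of Theorem 2 applies to almost every polynomial system of degree $d$. The exceptional set of $P$ does not depend on $\tau_0$.

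## 3. Analysis of a Two-Dimensional Time-Delay System – An Explicit Example

Let a bar denote the value at time $t-\tau_0$. We add a feedback of the second variable to the example of [6]:

$$\dot u=-v+f(\bar u)+\kappa\bar v,\qquad \dot v=\frac{u-v}{T}+g(\bar v),\qquad f(u)=\frac{au}{1+u^{10}}.\tag{12}$$

Here $a\ne0$, $T>0$, $\kappa\ne0$, and $g$ is analytic but not affine. Only $y=u$ is measured. The equations are affine in the present state, so all solutions exist for all positive times.

The matrix $\partial_{\bar x}h$ is triangular with diagonal entries $\lambda=f'(\bar u)$ and $\mu=g'(\bar v)$, which gives (A). Choose $x_*$ such that $\lambda\mu\neq0$ and $|\lambda|\ne|\mu|$. The rows $cB^i$ and $cB^{i+p}$ have the determinant

$$\kappa(\lambda\mu)^i\,\frac{\lambda^p-\mu^p}{\lambda-\mu}\ne0,$$

which gives (B).

Write $(u_j,v_j)$ for the state at time $t-j\tau_0$. The triangle $\Delta_2$ contains $u_0,u_1,u_2$ themselves. Its other entries are $\dot u_0$, $\dot u_1$, and $\ddot u_0$. After subtracting $f'(u_1)$ times the second row from the third, their Jacobian determinant with respect to $v_0,v_1,v_2$ is

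$$\det\begin{pmatrix}-1&\kappa&0\\0&-1&\kappa\\ 1/T&-g'(v_1)-\kappa/T&\kappa g'(v_2)\end{pmatrix}=\kappa\,[g'(v_2)-g'(v_1)].$$

Hence (C) holds, and Theorems 1, 2(a), and 3 apply. The ten entries of $\Delta_3$ satisfy a relation only at $\tau=\tau_0$. There is no scalar model. Every two-dimensional model is (12) in other local coordinates. The delay time $2\tau_0$ requires four variables, and $3\tau_0/2$ requires six.

The original example of [6] has $\kappa=0$ and $g=0$, so it violates (A) and (B). Nevertheless, a record of $u$ on a half-line determines its delay time among all models with $M\le2$. The conclusion of Lemma 2 still holds (see the Appendix), and $cB^i=(a^i,0)\ne0$ at the origin. The proof of Theorem 3, using only the orders $i<p$, then gives $\tau/\tau_0=p/q\ge1$ and $M\ge p$. This leaves $\tau_0$ and $2\tau_0$.

To exclude $2\tau_0$, note that at the origin the Jacobian of $u_0$ and its first three derivatives with respect to $(u_0,v_0,u_1,v_1)$ has the determinant

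$$\det\begin{pmatrix}1&0&0&0\\0&-1&a&0\\-1/T&1/T&0&-a\\1/T^2&1/T-1/T^2&-2a/T&a/T\end{pmatrix}=\frac{a^2}{T}\neq0.$$

The entries $y^{(i)}(t-2k\tau_0)$ with $i\le3$ and $k<n$ therefore have a block triangular Jacobian of full rank, and they form a free curve. Lemma 3(ii) gives $4n\le M(n+3)$ for all $n$, so $M\ge4$.

The equation, however, is not determined in this degenerate case. With $w=\dot u$, the system

$$\dot u=w,\qquad\dot w=-\frac{u+w-f(\bar u)}{T}+f'(\bar u)\,\bar w$$

reproduces the record for $t>\tau_0$. Its function $Y_1^r=w$ does not depend on the delayed state, whereas $Y_1=-v+f(\bar u)$ does. Thus (9) is impossible, and Theorem 2 does require a nondegeneracy hypothesis.

## 4. Applications

Theorem 1 supplies a space in which the filling factor of [6] can be computed from one time series. For a bounded solution and $\tau=\tau_0$, the curve $\Delta_{2N-1}$ lies in a Lipschitz image of a bounded subset of $\mathbb R^{2N^2}$. It therefore visits a fraction $O(\varepsilon^N)$ of the boxes of side $\varepsilon$ in a fixed cube. For $\tau\ne\tau_0$, the map from the states to the triangle is a submersion almost everywhere. If the closure of the curve of states entering the triangle has positive volume, the filling factor then stays bounded away from zero. Whether this last condition holds depends on the dynamics.

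Equation (8) tells how the hidden variables can be found without a model. Near a time in $\Gamma$, one looks for analytic functions of $\Delta_{2N-2}(t;\tau_0)$ that can also be written as analytic functions of $\Delta_{2N-2}(t+(2N-2)\tau_0;\tau_0)$. By the argument following (8), these are exactly the analytic functions of $x(t)$. Any $N$ of them with independent differentials provide, locally, the $N$ time series which the method of [6] takes as its input. This is relevant to coupled lasers or physiological control loops, where several variables are fed back and only one is accessible.

Theorem 3 describes the risk of an ansatz with too many variables. Spurious delay times first become possible at $M=2N$, and they can fit the data exactly. For example, if $x$ solves a scalar equation with delay time $\tau_0$, then by (11) the pair $(x(t),x(t-\tau_0))$ passes the two-dimensional surface test at both $\tau_0$ and $2\tau_0$. Under (A) and (B), the true delay time is the one that requires the fewest variables.

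## 5. Concluding Remarks

We have shown that one time series generically suffices where $N$ were used in [6]. A record of finite length fixes the number of variables, the delay time, and the time-evolution equation up to a change of coordinates. The order $2N-1$ of the triangle is the smallest possible, and Eq. (10) gives the exact cost of every other delay time.

These are uniqueness statements for exact data and analytic models. We have not estimated the effect of measurement noise, which high derivatives will amplify. The motion may approach an attractor of any dimension, but it must start from a rough initial function, so trajectories lying exactly on an attractor are excluded. Some restriction of this kind is necessary: a signal that is analytic on the whole time axis has the trivial model $\dot z=1$, $\varphi_r=y$ for every $\tau$. Quantitative stability and the case of several delay times are not settled here.

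## 6. Appendix: Mathematical Methods

### Proof of Lemma 1

After shrinking $J$ in (5), we may assume that $J=[0,\ell]$, that the shifts are at least $2\ell$ apart, that $f_1=\xi^a(\cdot+s_1)$, and that $1/\ell$ and $C$ are integers. For fixed $(\ell,n,C,a)$ the admissible shifts form a compact set. The functions $\xi$ satisfying (5) for some admissible shifts therefore form a closed subset of $\mathcal C$. There are countably many such sets, and Lipschitz functions are dense in $\mathcal C$. It suffices to show that each set contains $\xi_0+\sigma W$ with probability zero.

Divide $[-\tau_0,0]$ into $K$ cells of length $\delta<\ell$, and let $k_j$ be the number of the cell containing $s_j$. For $0\le i<\lfloor\ell/(3\delta)\rfloor$, call the cells $k_j+3i$, $k_j+3i+1$, $k_j+3i+2$ the $i$th block of $s_j$. These blocks do not overlap. If $[t,t']+s_1$ is the middle cell of the $i$th block of $s_1$, then $t,t'\in J$, and $[t,t']+s_j$ lies in the $i$th block of $s_j$ for every $j$.

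For fixed $k_1,\dots,k_n$, let $A_i$ be the event that both of the following hold:

- $\sigma W^a$ changes by at least $\sqrt\delta$ across this middle cell;
- for every $(b,j)\ne(a,1)$, the oscillation of $\sigma W^b$ on the $i$th block of $s_j$ is at most $\sqrt\delta/(2CnN)$.

The events $A_i$ are independent. By Brownian scaling, they have a common probability $\theta>0$ that does not depend on $\delta$.

On $A_i$, the left-hand side of (5) is at least $\sqrt\delta-O(\delta)$, while the right-hand side is at most $\sqrt\delta/2+O(\delta)$. So (5) fails for small $\delta$. The probability that (5) holds for some shifts is therefore at most $K^n(1-\theta)^{\lfloor\ell/(3\delta)\rfloor}$, which tends to zero as $K\to\infty$. ∎

### Proof of Lemma 2

We combine roughness with commutators, an idea familiar from proofs of Hörmander's theorem [20].

Say that a time in $((\nu-1)\tau_0,\nu\tau_0)$ has generation $\nu$. Suppose that an analytic function vanishes along the curve on an interval $J$. Shrink $J$ so that each time $t-s_j$ keeps its generation. Enlarge the list of times by all their predecessors at multiples of $\tau_0$, down to generation $0$.

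Let $r$ collect the states of generation $0$, and let $w$ collect the others. Then $w(t)$ is $C^1$, and (1) takes the form $\dot w=H(r,w)$. Put $X=H\cdot\partial_w$. After shrinking $J$ again, the given function is analytic on an open box containing the curve $(r(t),w(t))$. Let $\mathcal I$ be the ideal of all analytic functions on this box that vanish along the curve.

We show that every partial derivative maps $\mathcal I$ into itself. It follows that each $F\in\mathcal I$ has a vanishing Taylor series and is zero.

*The derivatives $\partial_r$ preserve $\mathcal I$.* If $F\in\mathcal I$ and $\partial_rF\ne0$ at a point of the curve, we can solve $F=0$ for one component of $r$. Since $w(t)$ is $C^1$, this gives an estimate (5), contrary to roughness.

*The field $X$ preserves $\mathcal I$.* All $r$-derivatives of $F\in\mathcal I$ vanish along the curve, so $F(r,w(t))=0$ for every $r$ in the box. Differentiate with respect to $t$ at fixed $r$, and then set $r=r(t)$. The result is $XF=0$ along the curve.

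*Induction on the generation.* Let $\bar x$ be a state in the list whose partial derivatives preserve $\mathcal I$, and let $x$ be the state one delay time later. The commutators $[\partial_{\bar x},X]$ preserve $\mathcal I$, and

$$[\partial_{\bar x},X]F=\partial_xF\;\partial_{\bar x}h(x,\bar x)+(\text{analytic multiples of components of }\partial_{\bar x}F).$$

By Cramer's rule, the components of $\det\partial_{\bar x}h(x,\bar x)\cdot\partial_xF$ belong to $\mathcal I$. So do all their $\bar x$-derivatives. Hence they vanish identically in $\bar x$ when the other variables are frozen at a point of the curve. By (A), the determinant is nonzero for a dense set of $\bar x$. Thus $\partial_xF$ vanishes along the curve, which completes the induction. ∎

For system (12) with $\kappa=0$ and $g=0$, only the last step changes. Here

$$[\partial_{\bar u},[\partial_{\bar u},X]]=f''(\bar u)\,\partial_u,\qquad f''\not\equiv0.$$

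The same freezing argument shows inductively that all derivatives $\partial_u$ preserve $\mathcal I$. For a state of positive generation, $[\partial_u,X]$ equals $T^{-1}\partial_v$ plus a multiple of the next $u$-derivative, if there is one. Hence all derivatives $\partial_v$ preserve $\mathcal I$ as well.

### Proof of Lemma 3

(i) Some $n\times n$ minor of $DG$ is a nonzero analytic function. Since $w$ is free, every time interval contains a $t$ such that $G$ is a submersion at $w(t)$. If $F$ vanishes along $G\circ w$ on that interval, then $F\circ G$ vanishes near $w(t)$. Thus $F$ vanishes on an open set.

(ii) Fix a time interval. Among all analytic submanifolds of $\mathbb R^l$ that contain $w$ over some subinterval, choose one, $\Sigma$, of least dimension. We may take it to be a connected chart.

No nonzero analytic function on $\Sigma$ vanishes along this piece of $w$. Otherwise the function or one of its partial derivatives would vanish along the piece and have a nonzero gradient at one of its points. A shorter piece would then lie in a submanifold of smaller dimension.

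Consequently, $w$ meets the open set on which $G|_\Sigma$ has its maximal rank $\rho$. By the rank theorem, a piece of $G\circ w$ lies in an analytic submanifold of dimension $\rho$. Freeness forces $\rho=n$. The times at which $DG(w(t))$ has rank $n$ are therefore dense, and they form an open set by continuity. ∎

### Proof of Theorem 4

We use the counting argument of Sauer, Yorke, and Casdagli [4] in the following form. Suppose that $e$ equations depend smoothly on unknowns ranging over a manifold of dimension less than $e$. Suppose also that they are affine in the coefficients of $P$, with a linear part of rank $e$ everywhere. Then they have no solution for almost every $P$. Indeed, the set of all solutions, with $P$ included, is a manifold of dimension less than the number of coefficients. Its projection to the coefficients has measure zero.

Note that $Y_1=h^1$.

*Condition (A).* Fix $N+1$ distinct points $\bar x_j$. If (A) fails, there are a point $x$ and unit vectors $\eta_j$ with $\partial_{\bar x}h(x,\bar x_j)\eta_j=0$ for all $j$. These are $N^2+N$ equations in $N^2+N-1$ unknowns. The rank is full, because polynomials in $\bar x$ of degree $2N+1$ can have arbitrary first derivatives at the points $\bar x_j$.

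*Condition (B).* Take $x_*=0$. As $P$ varies, $B$ ranges over all matrices. Each of the countably many determinants in (B) is a polynomial in $B$. By the Vandermonde formula, it is nonzero if $B$ has distinct positive eigenvalues and eigenvectors with first component $1$.

*Condition (C).* The case $N=1$ is trivial. Let $N\ge2$ and $m=2N-2$. We evaluate $\det DT_m$ at the configuration $x_j=(j,0,\dots,0)$, $0\le j\le m$. This is a polynomial in the coefficients of $P$, and we must show that it is not zero.

The function $Y_i$ is homogeneous of degree $i$ in $h$. For $h=h_0+sP_*$, the coefficient of the highest possible power of $s$ is therefore the determinant for $h=P_*$. It suffices to find one $P_*$ for which the latter is nonzero.

Regard the coordinates $x_j^1,\dots,x_j^N$ as $N$ nodes at site $j$. For $0\le k\le m$, form a path that first takes $\max(N-k,1)$ nodes at site $k$ and then one node at each of the sites $k+1,\dots,\min(k+N-1,m)$. This path has $m-k+1$ nodes. The total number of nodes needed at site $j$ is

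$$\max(N-j,1)+\min(j,N-1)=N.$$

We can therefore choose the paths so that they partition the nodes and path $k$ starts at $x_k^1$. Every node at site $m$ is the end of its path.

For $j<m$, define a linear function $\lambda_{j,a}(x,\bar x)$ according to the successor of the node $x_j^a$ on its path. It equals $x^b$ if the successor is $x_j^b$, it equals $\bar x^b$ if the successor is $x_{j+1}^b$, and it is zero if there is no successor. In the first two cases $b\ge2$. Let $L_j$ be the Lagrange polynomials for the points $0,\dots,m-1$, and put

$$P_*^a(x,\bar x)=\sum_{j=0}^{m-1}L_j(x^1)\,\lambda_{j,a}(x,\bar x).$$

The degree of $P_*$ is at most $m$.

The vector field $Z=\sum_{j<m}P_*(x_j,x_{j+1})\cdot\partial_{x_j}$ vanishes at our configuration. Its linearization there sends each coordinate to its successor. The entry $(i,k)$ of $T_m$ is $Z^ix_k^1$, so its differential is the $(i+1)$th coordinate on path $k$. Hence $DT_m$ is a permutation matrix.

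*Condition (D).* Fix $2N+1$ distinct points $\bar x_j$. Consider the equations $h^1(x,\bar x_j)=h^1(x',\bar x_j)$ with $x\ne x'$, and separately the equations $\partial_xh^1(x,\bar x_j)\eta=0$ with $|\eta|=1$. Each system has $2N+1$ equations and at most $2N$ unknowns. Products of a linear function of $x$ with an interpolation polynomial in $\bar x$ show that the rank is full. This proves the separation and spanning properties.

Let $\sum_b\bar x^bQ_b(x)$ be the part of $P^1$ that is linear in $\bar x$ and homogeneous of degree $d-1$ in $x$. The $N$ equations $Q_b(x)=0$ have full rank on the unit sphere, which has dimension $N-1$. For almost every $P$ we thus have $\max_b|Q_b(x)|\ge\gamma|x|^{d-1}$ with some $\gamma>0$. With $e_b$ the coordinate vectors, the growth condition gives

$$h^1(x,\bar x+\varepsilon e_b)-h^1(x,\bar x)=\varepsilon Q_b(x)+O(|x|^{d-2})\qquad(|x|\to\infty)$$

for fixed $\bar x$ and $\varepsilon$. Every nonempty open set contains such points $\bar x$ and $\bar x+\varepsilon e_b$ with $\varepsilon>0$. The boundedness property follows.

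*Condition (E).* Put $n=4N+1$. If $\alpha$ or $\beta$ is not the identity, it maps some small ball to a set disjoint from that ball. A violation of (E) therefore gives a solution of

$$h^1(x_i,\bar x_j)=h^1(x_i',\bar x_j'),\qquad1\le i,j\le n,$$

in which the $x_i$ are distinct, the $\bar x_j$ are distinct, and either $\{x_i\}\cap\{x'_i\}$ or $\{\bar x_j\}\cap\{\bar x'_j\}$ is empty. These are $n^2$ equations in $4nN<n^2$ unknowns.

For each $(i,j)$ there is a product of $3n-2=12N+1$ affine factors that is nonzero at $(x_i,\bar x_j)$ and vanishes at all other pairs occurring in the equations. Hence the rank is full, and the counting argument applies. ∎
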